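\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\cF{\mathscr{F}}
\def\cM{\mathscr{M}}
\def\cO{\mathscr{O}}
\def\cQ{\mathscr{Q}}
\def\cS{\mathscr{S}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\F{{\bf F}}
\def\bn{{\mathbf n}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title{Complete curves of polarized K3 surfaces of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debarre and Macr\`i found complete curves in the moduli space of polarized K3 surfaces of degree $2e$ for $e\ge 62$ and for twenty-three smaller values of $e$, the smallest being $14$. They suggested that such curves exist for every $e\ge2$. We prove this with at most six exceptions, namely $e\in\{2,3,5,7,13,25\}$. In particular, there is a nonisotrivial complete family of smooth polarized K3 surfaces of degree~$8$.
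\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We denote by $\cF^0_{2e}$ the moduli space of smooth complex K3 surfaces with a primitive ample class of square $2e$. Borcherds, Katzarkov, Pantev, and Shepherd-Barron showed in \cite{bkps} that $\cF^0_2$ is affine and that $\cF^0_{28}$ contains a complete curve. Debarre and Macr\`i developed their construction, which uses Kummer surfaces, and proved (\cite[Theorem~1.1]{dm}) that $\cF^0_{2e}$ contains a complete curve when $e\ge 62$ and when $e$ is one of
\begin{equation}\label{list}
\begin{gathered}
14,\ 18,\ 26,\ 28,\ 29,\ 32,\ 34,\ 36,\ 38,\ 40,\ 42,\ 44,\\
45,\ 46,\ 47,\ 49,\ 50,\ 53,\ 54,\ 56,\ 57,\ 59,\ 60.
\end{gathered}
\end{equation}
They suggested that the same should hold for all $e\ge2$. Their theorem leaves thirty-seven values of $e$ undecided. We settle thirty-one of them.

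\begin{theo}\label{main}
The moduli space $\cF^0_{2e}$ contains a complete curve for every integer $e\ge4$ that is not in the set $\{5,7,13,25\}$.
\end{theo}

We do not know the answer for $e\in\{2,3,5,7,13,25\}$.

Our curves do not come from complete families of Kummer surfaces. They are of three kinds.

In Section~\ref{sec:covers}, we use cyclic covers. The families acquire nodes, but several at a time, and a suitable class has nonzero degree on all the exceptional curves. This gives all $e\ge6$ divisible by $3$, all $e\ge 11$ congruent to $5$ modulo $6$, and $e\in\{19,20,31,55,61\}$. The surfaces themselves are well known from the work of Kond\=o \cite{kon}, Artebani--Sarti \cite{as}, and Artebani--Sarti--Taki \cite{ast}.

In Section~\ref{sec:symp}, we use K3 surfaces with a symplectic automorphism of order $5$ or $6$. They are parameterized by the complement of a divisor in a Siegel modular threefold. In order $6$, and for $e\equiv4\pmod 6$, congruences show that this divisor has no strata of dimension $0$. It can then be contracted by Looijenga's method \cite{loo}. In order $5$, and for $e\in\{37,43\}$, we exhibit a Shimura curve that misses the divisor.

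In Section~\ref{sec:heis}, we treat $e=8$. We write down a complete curve of Heisenberg-invariant quartic surfaces that meets only six of the sixteen components of the discriminant, apart from double quadrics. We then remove the vanishing cycles by passing to a sublattice of index $2$.

The theorem of \cite{dm} is used only for the other values of $e$ congruent to $1$ or $2$ modulo $6$. None of the new cases requires a computer.

\section{Periods and roots}\label{sec:periods}

Let $U$ be the hyperbolic plane and let $\Lambda=U^3\oplus E_8(-1)^2$ be the K3 lattice. A {\em root} is a lattice vector of square $-2$. For a lattice $T$ of signature $(2,n)$, we write $D_T$ for a connected component of
$$\{[\omega]\in\P(T_\C)\mid \omega^2=0,\ \omega\cdot\bar\omega>0\}.$$
If $L\in\Lambda$ is primitive of square $2e>0$, then $L^\perp\simeq U^2\oplus E_8(-1)^2\oplus\langle-2e\rangle$. By the Torelli theorem and the surjectivity of the period map (\cite[Chapter~6]{huy}), $\cF^0_{2e}$ is obtained by removing from $D_{L^\perp}$ the hyperplanes orthogonal to the roots of $L^\perp$ and dividing by the stabilizer of $L$ and $D_{L^\perp}$ in $O(\Lambda)$.

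\begin{lemm}\label{lem:period}
Let $L\in \Lambda$ be primitive of square $2e$ and let $T\subset L^\perp$ be a sublattice of signature $(2,n)$. Let $B$ be a smooth connected projective curve with universal cover $\widetilde B$. Let $\omega\colon\widetilde B\to D_T$ be a nonconstant holomorphic map, equivariant for a representation of $\pi_1(B)$ in an arithmetic subgroup of $O(T_\Q)$. If no point of the image of $\omega$ is orthogonal to a root of $L^\perp$, then $\cF^0_{2e}$ contains a complete curve.
\end{lemm}

\begin{proof}
A subgroup of finite index of $\pi_1(B)$ preserves $T$ and acts trivially on $T^\vee/T$. Its action extends to $\Lambda$ by the identity on $T^\perp$. Hence $\omega$ induces a nonconstant holomorphic map from a finite \'etale cover of $B$ to $\cF^0_{2e}$.
\end{proof}

Let now $G$ be a finite abelian group acting faithfully and symplectically on a K3 surface. By \cite{nik1}, the induced action on $\Lambda$ depends only on $G$ up to isomorphism, the invariant lattice $P\coloneqq\Lambda^G$ has three positive directions, and $P^\perp$ contains no roots. The orthogonal projection $\pi\colon\Lambda\to P^\vee$ is the average over $G$.

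\begin{lemm}\label{lem:orbit}
Let $V\subset P_\R$ be a positive definite subspace of dimension $3$ which is orthogonal to some root. Then it is orthogonal to a root $r$ with the following property: if $m$ is the cardinality of the orbit $Gr$ and $w=m\pi(r)\in P$ is its sum, either $w^2=-2m$, or $m$ is even and $w^2=-m$.
\end{lemm}

\begin{proof}
The roots orthogonal to $V$ form a finite root system which is stable under $G$. A general vector of $P_\R$ is orthogonal to none of them, so it defines a $G$-stable set of simple roots. Let $r$ be one of these. The subgraph of the Dynkin diagram spanned by $Gr$ is a forest whose vertices all have the same valence. This valence is therefore $0$ or $1$, which gives the two cases.
\end{proof}

\section{Ample classes on cyclic covers}\label{sec:covers}

We will use two standard facts about finite base changes of a projective curve. Such a base change makes a given line bundle an $n$th power. It also allows a family of nodal surfaces with smooth general fiber to be resolved simultaneously, in the analytic category (\cite{ati}).

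\subsection{Triple covers of quadrics}

\begin{prop}\label{prop:three}
For every $k\ge2$, there is a complete curve in $\cF^0_{6k}$.
\end{prop}

\begin{proof}
In the Satake compactification of the $9$-dimensional moduli space $\cM_4$, both the boundary and the hyperelliptic locus have dimension $7$. A general complete intersection curve avoids them. It meets, without being contained in it, the ample divisor defined by the product of the even theta constants. After a base change, we get a family of canonical curves of genus $4$ over a smooth projective curve $B$, contained in a family of quadrics $\cQ\to B$. The general quadric is smooth. The others, of which there is at least one, are cones whose vertex is not on the curve.

The family of curves is the zero locus of a section of the tensor product of $\cO_\cQ(3)$ with a line bundle from $B$. After a further base change, this line bundle is a cube, $\cQ$ has a simultaneous resolution, and the classes $F_1,F_2$ of the two rulings are monodromy invariant. Let $p$ be the cyclic triple cover of the resolution branched along the family of curves. Its source is a smooth family of K3 surfaces over $B$. Set
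$$L\coloneqq p^*(kF_1+F_2),\qquad\text{so that}\quad L^2=6k.$$
Since $L\cdot p^*F_1=3$, the class $L$ is either primitive or divisible by $3$. In the second case, $18\mid L^2$, so $3\mid k$ and $p^*F_2$ is divisible by $3$. This is impossible for the class of a smooth elliptic curve. Hence $L$ is primitive.

Over a smooth quadric, $L$ is ample. Over a cone, resolved as the ruled surface $\F_2$ with fiber $f$ and negative section $\sigma$, we have $\{F_1,F_2\}=\{f,f+\sigma\}$. Moreover, $p^*\sigma=R_1+R_2+R_3$, where the $R_i$ are disjoint $(-2)$-curves with $R_i\cdot p^*f=1$. The product of the reflections in the $R_i$ exchanges $p^*f$ and $p^*(f+\sigma)$. Up to this product, $L$ is the pullback of $\sigma+(k+1)f$, which is ample for $k\ge2$. Thus no fiber has a root of type $(1,1)$ orthogonal to $L$.

Finally, $p^*(F_1+F_2)$ is orthogonal to a root of type $(1,1)$ on some fibers but not on all, so the period map is not constant. We conclude by Lemma~\ref{lem:period}.
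\end{proof}

\subsection{Reducible hyperplane sections}\label{subsec:split}

Let $\cS\to B$ be a family of surfaces over a smooth projective curve, whose general fiber is a smooth K3 surface. Suppose that a relatively ample divisor splits, on every smooth fiber, as a sum $D_1+\dots+D_n$ of distinct smooth rational curves, each of them monodromy invariant. Suppose also that singular fibers exist and are all of the following type.
\begin{itemize}
\item[$(*)$] Two of the curves, $D_i$ and $D_j$, tend to the same smooth rational curve $C$; we say that they {\em collide}. The singular points of the fiber are nodes lying on $C$. The other curves tend to distinct smooth rational curves that miss the nodes.
\end{itemize}
After a base change, we resolve the family simultaneously. The $D_i$ define classes on all fibers. The period map is not constant, for the same reason as above.

\begin{lemm}\label{lem:split}
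Let $L=\sum a_iD_i$, where the $a_i$ are positive integers. Assume that $L^2>0$, that $L\cdot D_i\ge0$ for all $i$, and that $a_i\ne a_j$ whenever $D_i$ and $D_j$ collide. On each fiber, every root of type $(1,1)$ orthogonal to $L$ is then a linear combination of those $D_i$ for which $L\cdot D_i=0$.
\end{lemm}

\begin{proof}
It suffices to show that, after applying reflections in $(-2)$-curves, $L$ is nef and has degree $0$ only on curves among the $D_i$. On a smooth fiber of $\cS$, this holds because $\sum D_i$ is ample.

Consider a resolved fiber of type $(*)$, with exceptional curves $R_1,\dots,R_s$ and, say, $a_i>a_j$. The limits of $D_i$ and $D_j$ are effective divisors that contain $C$, and their sum is $2C+\sum R_l$. Each $R_l$ thus belongs to exactly one of them. The reflection in $R_l$ moves it to the other one and fixes the remaining classes $D_h$. We may therefore assume $D_i=C$ and $D_j=C+\sum R_l$. Then $L\cdot R_l=a_i-a_j>0$. Any curve outside the support of $L$ meets this support, hence has positive degree.
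\end{proof}

\subsection{Quartics with four concurrent lines}

\begin{prop}\label{prop:five}
For $e=6k+5$ with $k\ge2$, there is a complete curve in $\cF^0_{2e}$.
\end{prop}

\begin{proof}
Fix a smooth plane quartic $\Gamma=\{f(x,y,z)=0\}$. For a nonzero linear form $\ell(x,y,z)$, consider the surface
$$S_\ell\coloneqq\{w^3\ell=f\}\subset\P^3.$$
Its section by the plane $\ell=0$ is the cone over the four points of $\Gamma\cap\{\ell=0\}$. If these points are distinct, $S_\ell$ is smooth and the section consists of four lines $D_i$, with $D_i\cdot D_j=1$ for $i\ne j$. If exactly two of them coincide, we may write $\ell=z$ and $f=y^2g(x,y)+zh(x,y,z)$, where $g(1,0)$ and $h(1,0,0)$ are nonzero. The equation becomes $z(w^3-h)=y^2g$. The singular points are three nodes, given by $y=z=w^3-h=0$, and $(*)$ holds.

The map $\Gamma\times \Gamma\to J(\Gamma)$ given by $(p_1,p_2)\mapsto p_1-p_2$ contracts the diagonal and is injective elsewhere. A general hyperplane section of its image gives a complete curve $B\subset \Gamma\times \Gamma$ disjoint from the diagonal. It also avoids the finitely many pairs that span a bitangent or a flex line. The line $\langle p_1,p_2\rangle$ is transverse to $\Gamma$ at a general point of $B$, and tangent at some point since the dual curve is ample.

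After a base change, the pullback to $B$ of $\cO_{\P^{2\vee}}(1)$ is a cube, so that the surfaces $S_\ell$ form a family, and the four lines can be numbered, with $D_1$ and $D_2$ lying over $p_1$ and $p_2$. These two lines never collide. Set
$$L\coloneqq(k+2)(D_1+D_2)+(k+1)D_3+2D_4.$$
The degrees of $L$ on the four lines are $1,1,4,3k+1$. Hence $L$ is primitive and $L^2=12k+10$. For $k\ge2$, Lemmas~\ref{lem:split} and~\ref{lem:period} apply.
\end{proof}

\subsection{Double planes with a tritangent line}

\begin{prop}\label{prop:golden}
There is a complete curve in $\cF^0_{2e}$ when $e=3ab-a^2-b^2$, where $a$ and $b$ are coprime and $0<b<a<\frac32b$, and also when $e=20$.
\end{prop}

The pairs $(a,b)=(4,3)$, $(5,4)$, $(7,5)$, $(8,7)$, $(10,7)$ give $e=11$, $19$, $31$, $55$, $61$.

\begin{proof}
Fix a binary sextic $f(x,y)$ with distinct roots. For a nonzero linear form $\ell(x,y)$, consider the double plane
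$$S_\ell\coloneqq\{w^2=z^5\ell+f\}\subset\P(1,1,1,3).$$
If $\ell\nmid f$, it is smooth and the divisor $\ell=0$ splits as $D_1+D_2$, with $D_i^2=-2$ and $D_1\cdot D_2=3$. If $f=\ell g$, the branch curve is the union of the line $\ell=0$ and the smooth quintic $z^5+g=0$, which meet transversely. The surface then has five nodes and $(*)$ holds. Over a suitable finite cover of the line of all $[\ell]$, we are in the situation of Section~\ref{subsec:split}.

The lattice spanned by $D_1$ and $D_2$ has squarefree determinant $-5$, so it is primitive. Therefore $L\coloneqq aD_1+bD_2$ is primitive. It has square $2e$ and positive degrees $3b-2a$ and $3a-2b$ on $D_1$ and $D_2$. Lemmas~\ref{lem:split} and~\ref{lem:period} give the first assertion.

For the second one, take $L\coloneqq3D_1+2D_2$. Then $L^2=10$ and, on every fiber, the only roots of type $(1,1)$ in $L^\perp$ are $\pm D_1$. Write $L^\perp=M\oplus\Z u$, with $M$ unimodular and $u^2=-10$. The product $D_1\cdot x$ is even for all $x\in L^\perp$, so the component of $D_1$ in $M$ is divisible by $2$. Since $D_1$ is primitive, it does not belong to $T\coloneqq M\oplus\Z\, 2u$. But $T$ is isometric to the orthogonal complement of a primitive class of square $40$. We apply Lemma~\ref{lem:period} to this class and to $T$.
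\end{proof}

\section{Symplectic automorphisms of order $5$ and $6$}\label{sec:symp}

For $N>0$, let $M_N\coloneqq U^2\oplus\langle-2N\rangle$. This is the orthogonal complement of any primitive vector of square $2N$ in $U^3$. Fix a neat subgroup of finite index of $O(M_N)$ that preserves $D_{M_N}$, and let $X_N$ be the quotient, a smooth quasi-projective threefold. Let $X^0_N\subset X_N$ be the complement of the images of the hyperplanes orthogonal to the roots of $M_N$.

\begin{lemm}\label{lem:reduce}
Assume either $n=5$ and $e\equiv\pm2\pmod5$, or $n=6$ and $e\equiv4\pmod6$. If $X^0_{ne}$ contains a complete curve, so does $\cF^0_{2e}$.
\end{lemm}

\begin{proof}
For $G=\Z/n\Z$, the invariant lattice is $P=U\oplus U(n)^2$ (\cite[Proposition~4.4]{gs1} for $n=5$, and \cite{gs2} for $n=6$). Let $L$ and $u$ be orthogonal primitive vectors of the summand $U$, with squares $2e$ and $-2e$. The lattice $T\coloneqq\Z\,nu\oplus U(n)^2$ is isometric to $M_{ne}(n)$. By Lemma~\ref{lem:period}, it suffices to show that if $[\omega]\in D_T$ is orthogonal to a root of $L^\perp$, it is orthogonal to a vector of $T$ of square $-2n$.

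Apply Lemma~\ref{lem:orbit} to the span of $L$, $\Re\omega$, and $\Im\omega$. Since $w\in mP^\vee$, we have $w=mau+y$, with $a\in\Z$ and $y\in U(n)^2$. Hence
$$w^2\equiv-2em^2a^2\pmod{2n}.$$
When $n=5$, the case $m=1$ would give $ea^2\equiv1\pmod5$, which is impossible. When $n=6$, the integer $w^2$ is divisible by $4$, so $(m,w^2)$ is $(2,-4)$ or $(6,-12)$. The first case would give $a^2\equiv2\pmod3$. We are left with $m=n$, so that $w\in T$ and $w^2=-2n$.
\end{proof}

\subsection{Order $6$}

Throughout this subsection, we assume $N\equiv24\pmod{36}$. In other words, $4\mid N$ and $N\equiv 6\pmod9$.

\begin{lemm}\label{lem:strata}
The lattice $M_N$ has the following properties.
\begin{itemize}
\item[\rm(a)] It has no negative definite sublattice of rank $3$ spanned by roots.
\item[\rm(b)] If $R\subset M_N$ is negative definite of rank $2$ and spanned by roots, $R^\perp$ is anisotropic.
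\item[\rm(c)] No root is orthogonal to a rational isotropic plane.
\end{itemize}
\end{lemm}

\begin{proof}
Write $M_N=h^\perp\subset U^3$, with $h$ primitive of square $2N$.

(a) Such a sublattice is $K(-1)$, where $K$ is $A_1^3$, $A_3$, or $A_2\oplus A_1$. These lattices have no proper even overlattices, so $K(-1)$ is primitive in $U^3$. Its orthogonal complement has the signature and discriminant form of $K$, hence lies in the genus of $K$ (\cite{nik2}). It contains $h$, so $K$ primitively represents $2N$ over $\Z_2$ and over $\Z_3$. We exclude the three cases.

If $x^2+y^2+z^2=N$, then $x,y,z$ are even, since $4\mid N$. This excludes $A_1^3$. View $A_3$ as the set of vectors of even square in $\Z^3$. A vector whose square is divisible by $8$ is twice a vector of even square, which excludes $A_3$. Finally, if $x^2-xy+y^2+z^2$ is divisible by $3$, so are $z$ and $x+y$, and the value is $0$ or $3$ modulo $9$. This excludes $A_2\oplus A_1$.

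(b) By Witt cancellation, $R^\perp$ is rationally equivalent to $R(-1)\oplus\langle-2N\rangle$. Since $N\equiv6\pmod9$, neither $x^2+y^2=Nz^2$ nor $x^2-xy+y^2=Nz^2$ has a nonzero solution in $\Q_3$.

(c) The orthogonal complement of such a root would be rationally equivalent to $U^2$. Its determinant is $N$ up to squares, and $N$ is not a square.
\end{proof}

The next proposition is an instance of Looijenga's theory of compactifications of arrangement complements (\cite[Section~7]{loo}). We give a direct proof, using his Poincar\'e series.

\begin{prop}\label{prop:loo}
The threefold $X^0_N$ has a projective compactification whose boundary has dimension at most $1$. In particular, it contains complete curves.
\end{prop}

\begin{proof}
For even $k\ge6$, set
$$F_k(\omega)\coloneqq\sum_{r}(\omega\cdot r)^{-k},$$
where $r$ runs through the roots of $M_N$. For $\omega$ in a compact subset of the cone over $D_{M_N}$, all but finitely many roots satisfy $|\omega\cdot r|\ge c\|r\|$, for a fixed norm and some $c>0$. As $M_N$ has rank $5$, the series converges normally. It is a meromorphic modular form of weight $k$, holomorphic on $X_N^0$.

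Let $\overline X_N$ be the Baily--Borel compactification (\cite{bb}). It is normal and its boundary has dimension $1$, so meromorphic modular forms are algebraic. Choose $k$ so that the modular forms $g_0,\dots,g_d$ of weight $6k$ embed $\overline X_N$. Then
$$\phi\coloneqq[F_k^6:F_{2k}^3:F_{3k}^2:g_0:\dots:g_d]$$
identifies $X^0_N$ with a dense open subset of a projective variety $Y$. Every point of $Y\smallsetminus X^0_N$ is the limit of $\phi$ along a punctured holomorphic arc in $X^0_N$ with a limit in $\overline X_N\smallsetminus X_N^0$. It is enough to show that all these points lie on countably many curves.

\smallskip
\noindent{\em Arcs with a limit in $X_N$.} Lift the arc to $s\mapsto\omega(s)$. By Lemma~\ref{lem:strata}(a), the roots orthogonal to $\omega(0)$ are $\pm r_1,\dots,\pm r_p$, with $1\le p\le3$, and they span a space of dimension at most $2$. The functions $\xi_i\coloneqq(\omega\cdot r_i)^{-k}$ tend to infinity, and $F_{jk}=2\sum_i\xi_i^j+O(1)$. The first three power sums of $\xi_1,\dots,\xi_p$ have no nontrivial common zero. The limit of $\phi$ therefore depends only on the limit of $[\xi_1:\dots:\xi_p]$. This point lies in a subvariety of $\P^{p-1}$ of dimension at most $1$ determined by the $r_i$.

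\smallskip
\noindent{\em Arcs with a limit in the boundary.} Let $\bn\in M_N$ be primitive and isotropic, let $\bn'$ be a rational isotropic vector with $\bn\cdot\bn'=1$, and set $K\coloneqq\langle\bn,\bn'\rangle^\perp$, a rational quadratic space of signature $(1,2)$. The domain is parameterized by
$$\omega(z)=\bn'+z-\tfrac12z^2\,\bn,$$
where $z\in K_\C$ and $\Im z$ lies in a positive cone $K^+\subset K_\R$. By the nilpotent orbit theorem (\cite{sch}), we can choose $\bn$ so that the arc lifts, for small real $s>0$, to
$$z=z_0(s)+i\tau u,\qquad\tau=-\tfrac1{2\pi}\log s-\tau_0.$$
Here $u\ne0$ is a rational vector in the closure of $K^+$, and $z_0$ is holomorphic at $0$. Increasing the constant $\tau_0$ adds a positive multiple of $u$ to $y_0\coloneqq\Im z_0(0)$, and we may assume $y_0\in K^+$ and $y_0^2>2$.

Let $\Sigma$ be the set of roots orthogonal to both $\bn$ and $u$. We claim that the contribution to $F_{jk}(\omega(z))$ of the roots outside $\Sigma$ tends to $0$. Write a root as $r=c\bn'+v+c'\bn$, with $c\in\Z$ and $v\in K$.

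If $c\ne0$, then $\omega(z)\cdot r=-\frac c2(z-\frac vc)^2-\frac1c$. Since $|z^2|\ge(\Im z)^2$ on the tube domain, we get
\begin{equation}\label{est1}
|\omega(z)\cdot r|\ge\tfrac12(\Im z)^2-1.
\end{equation}

If $c=0$ and $r\notin\Sigma$, then $v$ lies in a fixed lattice, $v^2=-2$, and $\beta\coloneqq v\cdot u$ is bounded away from $0$. Set $\alpha\coloneqq v\cdot y_0$. The Gram determinant of $y_0,u,v$ is nonnegative. When $\alpha\beta\le0$, this gives
$$2|\alpha\beta|\,y_0\cdot u+\beta^2y_0^2\le2(y_0\cdot u)^2.$$
This bounds $\alpha$, so it happens for only finitely many $v$. After increasing $\tau_0$, we may assume $\alpha\beta>0$ for all $v$. The hyperplanes $v^\perp$ are locally finite in $K^+$. For all $z_0$ in a small compact neighborhood of $z_0(0)$, and for $\Re\tau\ge0$, we therefore have
\begin{equation}\label{est2}
|\omega(z_0+i\tau u)\cdot r|\ge|v\cdot\Im z_0|+|\beta|\Re\tau>0.
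\end{equation}

By \eqref{est1} and \eqref{est2}, for $r\notin\Sigma$, the polynomial $\tau\mapsto\omega(z_0+i\tau u)\cdot r$ has no zeros in the half-plane $\Re\tau\ge0$. Its absolute value is thus nondecreasing for real $\tau\ge0$. The same estimates show that it tends to infinity, uniformly in $z_0$. The claim follows by dominated convergence.

The $g_i(\omega(z))$ converge to their values at the boundary point, which are not all zero. If $\Sigma$ is empty, the limit of $\phi$ lies on a copy of the boundary of $\overline X_N$. If not, Lemma~\ref{lem:strata}(c) gives $u^2>0$, so the $g_i$ tend to their constant terms $g_i^0$ at the cusp $\bn$. By Lemma~\ref{lem:strata}(b), we have $\Sigma=\pm r_0+\Z\bn$ for some root $r_0$. Set $\psi_k(t)\coloneqq2\sum_{l\in\Z}(t+l)^{-k}$, a rational function of $\exp(2\pi it)$. Then $F_{jk}=\psi_{jk}(\omega\cdot r_0)+o(1)$, and the limit of $\phi$ lies on the closure of the rational curve
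$$t\longmapsto[\psi_k(t)^6:\psi_{2k}(t)^3:\psi_{3k}(t)^2:g^0_0:\dots:g^0_d].$$

This proves $\dim(Y\smallsetminus X^0_N)\le1$. Two general hyperplanes then cut out on $Y$ a complete curve contained in $X_N^0$.
\end{proof}

Taking $N=6e$ in Lemma~\ref{lem:reduce}, we obtain the following.

\begin{coro}\label{cor:four}
For every $e\equiv4\pmod6$, there is a complete curve in $\cF^0_{2e}$.
\end{coro}

\subsection{Order $5$}

\begin{prop}\label{prop:shimura}
For $e\in\{37,43\}$, there is a complete curve in $\cF^0_{2e}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}, we need a complete curve in $X^0_{5e}$. Suppose that $K$ is an even anisotropic lattice of signature $(1,2)$ with no vector of square $2$. Suppose also that $h\in K$ is primitive of square $10e$, and that every nonzero $v\in K^\vee\cap h^\perp$ satisfies $v^2<-2$.

Gluing $K$ and $T\coloneqq K(-1)$ along their discriminant groups gives $U^3$, so $T\subset h^\perp\simeq M_{5e}$. As $T$ is anisotropic, the image of $D_T$ in $X_{5e}$ is a compact Shimura curve. Let $r=v+t$, with $v\in K^\vee\cap h^\perp$ and $t\in T^\vee$, be a root orthogonal to a point of $D_T$. Then $t^2\le0$, hence $v^2\ge-2$ and $v=0$. So $r$ is a root of $T$, which is impossible. The curve is therefore contained in $X^0_{5e}$.

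It remains to find $K$ and $h$. We write $q(x,y,z)$ for half the square of a vector of $K=\Z^3$, and $(a,b,c)\in K^\vee$ for the linear form $cz-ax-by$.

For $e=37$, take $q=6z^2-(x^2-xy+y^2)$ and $h=(15,2,8)$, so that $q(h)=185$. This form is anisotropic over $\Q_2$ and is never $1$ modulo $3$. On $K^\vee$, we have $-12v^2=8(a^2+ab+b^2)-c^2$. In the basis $(2,1,4)$, $(2,-3,3)$ of $K^\vee\cap h^\perp$, this is the reduced form $40s^2-40st+47t^2$. Its minimum is $40>24$.

For $e=43$, take $q=7z^2-x^2-y^2$ and $h=(17,14,10)$, so that $q(h)=215$. This form is anisotropic over $\Q_2$ and is never $1$ modulo $8$. On $K^\vee$, we have $-14v^2=7(a^2+b^2)-c^2$. In the basis $(2,-1,2)$, $(4,3,11)$ of $K^\vee\cap h^\perp$, this is the reduced form $31s^2+26st+54t^2$. Its minimum is $31>28$.
\end{proof}

\section{Heisenberg-invariant quartics}\label{sec:heis}

This section is devoted to the case $e=8$. We take $G=(\Z/2\Z)^4$.

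\begin{prop}\label{prop:eight}
There is a complete curve in $\cF^0_{16}$.
\end{prop}

\subsection{The invariant lattice}

The action of $G$ on $\Lambda$ is that of the translations by points of order $2$ on the Kummer surface of a complex torus $A$. Let $E_1,\dots,E_{16}$ be the exceptional curves, which $G$ permutes simply transitively. Let $\alpha\colon U^3=H^2(A,\Z)\to\Lambda$ be the natural primitive embedding onto their orthogonal complement; it doubles intersection numbers. With $\eps\coloneqq\frac14\sum E_i$, we have
$$P=\alpha(U^3)\oplus\Z\,2\eps,\qquad P^\vee=\tfrac12\alpha(U^3)\oplus\Z\tfrac14\eps.$$
We endow
$$I\coloneqq P+4P^\vee=\alpha(U^3)\oplus\Z\eps$$
with the form $(x,y)\coloneqq\frac12x\cdot y$. Then $I\simeq U^3\oplus\langle-1\rangle$. We call $v\in I$ a {\em unit vector} if $(v,v)=-1$.

\begin{lemm}\label{lem:unit}
{\rm(a)} For a root $r$ as in Lemma~\ref{lem:orbit}, $\pi(r)$ is proportional to a unit vector.

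{\rm(b)} Every unit vector is proportional to $\pi(r)$ for some root $r$.
\end{lemm}

\begin{proof}
A vector $t=\frac12\alpha(x)+\frac k4\eps$ of $P^\vee$ satisfies $8t^2=4x^2-k^2\equiv-k^2\pmod8$.

(a) For $t=\pi(r)$, we have $t^2\in\{-2/m,-1/m\}$, with $m\mid16$. By the congruence, $8t^2\in\{-16,-8,-4,-1\}$. In the first case, $r\in P$, but squares in $P$ are divisible by $4$. In the second case, the orbit consists of two orthogonal roots. Their difference is an eigenvector for a nontrivial character of $G$, hence has the form $c\sum\pm E_i$, with $c\in\Q$. Its square $-32c^2$ cannot be $-4$. In the last two cases, $2t$ and $4t$ respectively are unit vectors.

(b) Recall that for $x\in U^3\smallsetminus2U^3$, the class $\frac12(\alpha(x)+\sum_{i\in J}E_i)$ is integral for some set $J$, with $|J|=4$ if $x^2\equiv0\pmod4$ and $|J|=6$ otherwise. Indeed, modulo $2$, $x$ is the class of an elliptic curve or of a theta divisor for a suitable complex structure on $A$.

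Let $v=\alpha(y)+j\eps$ be a unit vector, so that $j$ is odd and $y^2=j^2-1$. Set $t=v/2$ if $y\notin2U^3$ and $t=v/4$ otherwise, and write $t=\frac12\alpha(x)+\frac k4\eps$. After possibly changing the sign of $v$, we are in one of the following cases.
$$
\begin{array}{c|c|l|l}
t^2&k_0=k\bmod 8&\ x&\ \text{nonzero }c_i\\
\hline
-1/2&2&\ x\notin2U^3,\ x^2\equiv0\bmod4\ &\ 1,1,1,1\\
-1/8&1&\ x\in2U^3&\ 2\\
-1/8&1&\ x\notin2U^3,\ x^2\equiv0\bmod4&\ 1,1,1,-1\\
-1/8&3&\ x^2\equiv2\bmod4&\ 1,1,1,1,1,1
\end{array}
$$
In each case, we can place the integers $c_i$ of the last column so that
$$r\coloneqq\tfrac12\Bigl(\alpha(x)+\sum c_iE_i\Bigr)+\tfrac{k-k_0}4\,\eps$$
is integral. Since $\sum c_i=2k_0$, we have $\pi(r)=t$ and $r^2=t^2-\frac12\sum c_i^2+\frac18k_0^2=-2$.
\end{proof}

\subsection{The discriminant}

Identify $\C^4$ with the complexified quaternions. Left and right multiplications by the standard unit quaternions generate the Heisenberg action of $G$ on $\P^3$. We use the following classical facts (\cite{bn}; see \cite[Sections~2 and~4]{ekl}).

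The Heisenberg-invariant quartic forms make up a space $\P^4$, and $G$ acts symplectically on its smooth members. In suitable coordinates $u_1,\dots,u_6$ with $\sum u_i=0$, the normalizer of $G$ acts through all permutations of the $u_i$. The locus $\Delta$ of singular surfaces is the union of the Segre cubic $\sum u_i^3=0$ and the fifteen hyperplanes $u_i+u_j=0$. A general point of the cubic is a Kummer quartic, whose sixteen nodes form one orbit. The ten nodes of the cubic are the invariant double quadrics.

Each of the fifteen hyperplanes consists of the quartics through a certain orbit of length $4$. Its general member has nodes at these four points and is smooth elsewhere. A general point of the line $u_1=u_2=u_3=0$, which lies on three of the hyperplanes, is a desmic quartic. Its singular points are twelve nodes, at the three corresponding orbits (see also \cite{dk}).

We will work in other coordinates. Let $q_0(\xi)=\xi\bar\xi$, and let $(q_{kl}(\xi))_{k,l\in\Z/3\Z}$ be the matrix of $\eta\mapsto\xi\eta\bar\xi$ on pure quaternions. The squares of these ten quadrics are invariant, and all row and column sums of the matrix $(q_{kl}^2)$ equal $q_0^2$. Any invariant quartic can therefore be written $F=\sum m_{kl}q_{kl}^2$, and
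$$X_i\coloneqq\sum_{k+l=i}m_{kl},\qquad Y_j\coloneqq\sum_{k-l=j}m_{kl}\qquad(i,j\in\Z/3\Z)$$
are coordinates on $\P^4$, subject to $\sum X_i=\sum Y_j\eqqcolon\sigma$. The point $q_0^2$ has all coordinates equal to $1$. The point $q_{kl}^2$ has $X_{k+l}=Y_{k-l}=1$ and all other coordinates $0$. The ten nodes determine the Segre cubic, whose automorphism group is $\mathfrak S_6$. Hence we may take for $u_1,u_2,u_3$ the forms $X_i-\sigma/2$, and for $u_4,u_5,u_6$ the forms $\sigma/2-Y_j$. The equation of $\Delta$ becomes
\begin{equation}\label{disc}
(X_0X_1X_2-Y_0Y_1Y_2)\ \prod_{i,j}(X_i-Y_j)\ \prod_iX_i\ \prod_jY_j=0.
\end{equation}

\begin{lemm}\label{lem:double}
Let $q$ be one of the ten quadrics and let $F'$ be an invariant quartic. If the direction $F'$ is not in the tangent cone to $\Delta$ at $q^2$, the curve $q=F'=0$ is smooth.
\end{lemm}

\begin{proof}
By symmetry, we may assume $q=q_0$. On this quadric, the matrix $(q_{kl})$ has rank $1$. Writing $q_{kl}=\mu_k\nu_l$ identifies the quadric with the product of the conics $\sum\mu_k^2=0$ and $\sum\nu_l^2=0$. Setting $s_k=\mu_k^2$ and $t_l=\nu_l^2$ maps it onto $\P^1\times\P^1$, with branch locus the six lines $s_k=0$ and $t_l=0$. If $F'=\sum m_{kl}q_{kl}^2$, our curve is the inverse image of the curve $\sum m_{kl}s_kt_l=0$ of bidegree $(1,1)$. It is smooth provided the latter is smooth and avoids the nine points $s_k=t_l=0$.

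The values of the equation at these nine points are $\pm(X_i-Y_j)$. Evaluating it on the vectors $(1,\zeta,\zeta^2)$, where $\zeta$ is either primitive cube root of unity, we find that its determinant is a nonzero multiple of $\sum_{i<j}(X_iX_j-Y_iY_j)$. By \eqref{disc}, these ten expressions define the tangent cone to $\Delta$ at $q_0^2$.
\end{proof}

\subsection{A complete curve of quartics}

\begin{lemm}\label{lem:curve}
There is a smooth family of K3 surfaces over a smooth projective curve, with a nef class $H$ of square $4$, whose general fiber is a smooth invariant quartic and which has the following property. The class $H$ fails to be ample on at least one fiber, and each such fiber is the resolution of a $4$-nodal quartic on one of the six hyperplanes $X_i=0$ and $Y_j=0$.
\end{lemm}

\begin{proof}
In $\P^5$, with coordinates $a_0,a_1,a_2,b_0,b_1,b_2$, let $W$ be the quartic hypersurface on which the quadratic polynomial $\prod(t-b_j)-\prod(t-a_i)$ is a square, say $\lambda(t)^2$ with $\lambda(t)=\gamma t+\delta$. Set
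$$X_i\coloneqq\frac{a_i}{\lambda(a_i)},\qquad Y_j\coloneqq\frac{b_j}{\lambda(b_j)}.$$
The substitution $t=\delta z/(1-\gamma z)$ gives
$$\prod\bigl(\lambda(b_j)z-b_j\bigr)-\prod\bigl(\lambda(a_i)z-a_i\bigr)=\delta^2(1-\gamma z).$$
Hence $\prod\lambda(a_i)=\prod\lambda(b_j)\eqqcolon\rho$ and
\begin{equation}\label{id1}
\prod(z-Y_j)-\prod(z-X_i)=\frac{\delta^2}\rho(1-\gamma z).
\end{equation}
In particular, $\sum X_i=\sum Y_j$, and we obtain a rational map $\phi\colon W\dashrightarrow\P^4$. We also have
\begin{equation}\label{id2}
X_0X_1X_2-Y_0Y_1Y_2=\frac{\delta^2}\rho,\qquad X_i-Y_j=\frac{\delta(a_i-b_j)}{\lambda(a_i)\lambda(b_j)}.
\end{equation}

Let $W'\subset W$ be the open set where $\delta\ne0$ and $a_i\ne b_j$ for all $i,j$. Since $\lambda(a_i)^2=\prod_j(a_i-b_j)$ and $\lambda(b_j)^2=-\prod_i(b_j-a_i)$, the map $\phi$ is defined on $W'$. It is injective there, because \eqref{id1} determines $\gamma$ and $a_i=\delta X_i/(1-\gamma X_i)$, and likewise for $b_j$. By \eqref{id2}, the only components of $\Delta$ that meet $\phi(W')$ are the six hyperplanes of the statement.

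The section $W\cap\{a_0=b_0\}$ is the irreducible quadric threefold
$$(a_0-a_1)(a_0-a_2)=(a_0-b_1)(a_0-b_2),$$
which lies in no other hyperplane. At its general point, the coordinates, the other differences $a_i-b_j$, and the linear form $\gamma^2$ are thus nonzero, and so is $\delta=-\gamma a_0$. The same holds for all pairs of indices. The locus $\delta=0$ in $W$ is also a threefold, cut out in $\P^5$ by a quadric and an irreducible cubic.

Let $B$ be the normalization of a component of a general plane section of $W$. It avoids any given subvariety of dimension at most $2$. By the injectivity of $\phi$, the quartics parameterized by $B\cap W'$ are therefore smooth or $4$-nodal, and the second case occurs where $a_0=0$. The remaining points of $B$ are of two types.

\smallskip
(1) We have $\delta=0$, and $a_i\ne b_j$ for all $i,j$. Near such a point, $\gamma$, the $\lambda(a_i)$, and the $\lambda(b_j)$ are units. Set $s\coloneqq\delta$. We have $\gamma X_i=1-s/\lambda(a_i)$, and likewise for $Y_j$. The family thus has an equation $q_0^2+sF'$, with $F'$ holomorphic.

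(2) One of the equalities $a_i=b_j$ holds, say $a_0=b_0$, and the point is general on the corresponding quadric. Set $s\coloneqq\lambda(a_0)$. Then $a_0-b_0$ is $s^2$ times a unit, and $\lambda(b_0)=s+O(s^2)$. Multiply all coordinates by $s/a_0$. They become $X_0=1$ and $Y_0=1+O(s)$, while each of the other four is $s$ times a unit. The family thus has an equation $q_{00}^2+sF'$, with $F'$ holomorphic.
\smallskip

In both cases, with these normalizations, \eqref{id2} shows that every linear factor of \eqref{disc} vanishing at the double quadric $q^2$ is $s$ times a unit, and that the cubic factor is $s^2$ times a unit. By Lemma~\ref{lem:double}, the curve $q=F'=0$ is smooth at our point of $B$. After a base change, we can write $s=-\tau^2$. The equations
$$q=\tau w,\qquad w^2=F'$$
in $\P(1,1,1,1,2)$ then extend the family smoothly. The new fiber is a double cover of a smooth quadric, on which $H$ is ample. It remains to resolve the $4$-nodal fibers simultaneously.
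\end{proof}

\subsection{Removing the vanishing cycles}

Fix a smooth invariant quartic, with hyperplane class $H\in P$. The lattice $M\coloneqq H^\perp\subset I$ has signature $(2,4)$ and determinant $2$.

At a general point of a component $\Pi$ of $\Delta$, the nodes form one orbit. The vanishing cycles thus have the same projection to $P^\vee$, up to sign. By Lemma~\ref{lem:unit}(a), this projection is proportional to a unit vector $v\in M$. The local monodromy fixes $v^\perp\subset M$, so it acts on $M$ as the identity or as $x\mapsto x+2(x,v)v$. Since $\pi_1(\P^4\smallsetminus\Delta)$ is generated by meridians, it acts trivially on $M/2M$. Consequently, the class $v_\Pi\in M/2M$ of $v$ depends only on $\Pi$.

\begin{lemm}\label{lem:char}
There is a sublattice $M'\subset M$ of index $2$, isometric to $U^2\oplus\langle-1\rangle\oplus\langle-8\rangle$, which contains no representative of $v_\Pi$ when $\Pi$ is one of the six hyperplanes $X_i=0$ and $Y_j=0$.
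\end{lemm}

\begin{proof}
A desmic quartic provides mutually orthogonal unit vectors $v_0,v_1,v_2$ representing the classes attached to the hyperplanes $X_i=0$. The fifteen hyperplanes are indexed by the pairs in $\{1,\dots,6\}$. By $\mathfrak S_6$-symmetry, $(v_\Pi,v_{\Pi'})$ is therefore even whenever the two pairs share one index. It has the same parity for all disjoint pairs. This parity is odd, since otherwise the fifteen classes would be linearly independent in $M/2M\simeq\F_2^6$.

Let $v'_0,v'_1,v'_2$ be unit vectors representing the classes attached to the hyperplanes $Y_j=0$. All $(v_i,v'_j)$ are odd, and $(v'_j,v'_l)$ is even for $j\ne l$. Write $M=\langle v_0,v_1,v_2\rangle\oplus K$, and let $k_j$ be the component of $v'_j$ in $K$. Then
\begin{equation}\label{kj}
(k_j,k_j)\equiv2\pmod4,\qquad(k_j,k_l)\equiv1\pmod2\quad\text{for }j\ne l.
\end{equation}
The lattice $K$ has signature $(2,1)$ and determinant $-2$. By \eqref{kj}, $K\otimes\Z_2$ splits off an even unimodular plane, so $K$ is even. Hence $K\simeq U\oplus\Z g$, with $(g,g)=2$ (\cite{nik2}). Let $f_1,f_2$ be the standard basis of $U$. By \eqref{kj} again, each $k_j$ is congruent modulo $2$ to $f_1+f_2$, $f_1+g$, or $f_2+g$.

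Set $u\coloneqq2(v_0+v_1+v_2+f_1+f_2)+g$. We have $(u,u)=-2$ and $(u,M)\subset2\Z$. Thus $M=u^\perp\oplus\Z u$, where $u^\perp$ is unimodular of signature $(2,3)$, hence isometric to $U^2\oplus\langle-1\rangle$. The linear form $\frac12(u,-)$ is odd on $v_0,v_1,v_2,f_1,f_2,g$. It is therefore even on the $k_j$ and odd on the $v'_j$. We take for $M'$ its kernel modulo $2$, which is $u^\perp\oplus\Z\,2u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eight}]
The family of Lemma~\ref{lem:curve} has a nonconstant period map $\omega\colon\widetilde B\to D_M=D_{M'}$, with monodromy in $O(M)$. Suppose that a unit vector $v\in M$ is orthogonal to some $\omega(b)$. By Lemma~\ref{lem:unit}(b), it is proportional to $\pi(r)$ for a root $r$, which is then orthogonal to $H$ and $\omega(b)$. So the fiber over $b$ is one of the resolved $4$-nodal quartics, and $r$ is a vanishing cycle. By Lemma~\ref{lem:char}, we have $v\notin M'$.

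Let now $L\in\alpha(U^3)$ be primitive with $(L,L)=8$. It is primitive in $\Lambda$ and $L^2=16$. Its orthogonal complement in $I$ is isometric to $M'$, and we identify the two. No $\omega(b)$ is orthogonal to a unit vector of this lattice. By Lemmas~\ref{lem:orbit} and~\ref{lem:unit}(a), no $\omega(b)$ is orthogonal to a root of $L^\perp\subset\Lambda$. We conclude by Lemma~\ref{lem:period}, with $T=L^\perp\cap P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e\ge4$ be different from $5$, $7$, $13$, and $25$. We argue according to its class modulo $6$.
\begin{itemize}
\item For $e\equiv0,3$, apply Proposition~\ref{prop:three}.
\item For $e\equiv4$, apply Corollary~\ref{cor:four}.
\item For $e\equiv5$, apply Proposition~\ref{prop:golden} if $e=11$, and Proposition~\ref{prop:five} if $e\ge17$.
\item For $e\equiv2$, the only values below $62$ missing from \eqref{list} are $8$ and $20$. They are given by Propositions~\ref{prop:eight} and~\ref{prop:golden}.
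\item For $e\equiv1$, the only values below $62$ missing from \eqref{list} are $19$, $31$, $55$, $61$, given by Proposition~\ref{prop:golden}, and $37$, $43$, given by Proposition~\ref{prop:shimura}.
\end{itemize}
In the last two cases, the other values are covered by \cite[Theorem~1.1]{dm}.
\end{proof}

\begin{rema}
Two of the six remaining values lie on the boundary of the ample cones found in Section~\ref{sec:covers}. For $e=3$, the class $p^*(F_1+F_2)$ of Proposition~\ref{prop:three} is nef and fails to be ample on finitely many fibers. For $e=5$, the class $3D_1+2D_2$ of Proposition~\ref{prop:golden} gives a complete family of K3 surfaces of degree $10$ with exactly one node each.
\end{rema}

\begin{thebibliography}{BKPS}

\bibitem[AS]{as} Artebani, M., Sarti, A., Non-symplectic automorphisms of order 3 on K3 surfaces, {\it Math. Ann.} {\bf342} (2008), 903--921.

\bibitem[AST]{ast} Artebani, M., Sarti, A., Taki, S., K3 surfaces with non-symplectic automorphisms of prime order, {\it Math. Z.} {\bf268} (2011), 507--533.

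\bibitem[A]{ati} Atiyah, M.F., On analytic surfaces with double points, {\it Proc. Roy. Soc. London Ser. A} {\bf247} (1958), 237--244.

\bibitem[BB]{bb} Baily, W.L., Borel, A., Compactification of arithmetic quotients of bounded symmetric domains, {\it Ann. of Math.} {\bf84} (1966), 442--528.

\bibitem[BN]{bn} Barth, W., Nieto, I., Abelian surfaces of type $(1,3)$ and quartic surfaces with 16 skew lines, {\it J. Algebraic Geom.} {\bf3} (1994), 173--222.

\bibitem[BKPS]{bkps} Borcherds, R., Katzarkov, L., Pantev, T., Shepherd-Barron, N.I., Families of K3 surfaces, {\it J. Algebraic Geom.} {\bf7} (1998), 183--193.

\bibitem[DM]{dm} Debarre, O., Macr\`i, E., Complete curves in the moduli space of polarized K3 surfaces and hyper-K\"ahler manifolds, eprint {\tt arXiv:2108.00429}.

\bibitem[DK]{dk} Dolgachev, I., Kond\=o, S., Desmic quartic surfaces in arbitrary characteristic, eprint {\tt arXiv:2505.01033}.

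\bibitem[E]{ekl} Eklund, D., Curves on Heisenberg invariant quartic surfaces in projective 3-space, {\it Eur. J. Math.} {\bf4} (2018), 931--952.

\bibitem[GS1]{gs1} Garbagnati, A., Sarti, A., Symplectic automorphisms of prime order on K3 surfaces, {\it J. Algebra} {\bf318} (2007), 323--350.

\bibitem[GS2]{gs2} \bysame, Elliptic fibrations and symplectic automorphisms on K3 surfaces, {\it Comm. Algebra} {\bf37} (2009), 3601--3631.

\bibitem[H]{huy} Huybrechts, D., {\it Lectures on K3 surfaces,} Cambridge Studies in Advanced Mathematics {\bf158}, Cambridge University Press, 2016.

\bibitem[K]{kon} Kond\=o, S., The moduli space of curves of genus 4 and Deligne--Mostow's complex reflection groups, in {\it Algebraic geometry 2000, Azumino,} 383--400, Adv. Stud. Pure Math. {\bf36}, Math. Soc. Japan, 2002.

\bibitem[L]{loo} Looijenga, E., Compactifications defined by arrangements, II: locally symmetric varieties of type IV, {\it Duke Math. J.} {\bf119} (2003), 527--588.

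\bibitem[N1]{nik1} Nikulin, V.V., Finite automorphism groups of K\"ahler K3 surfaces, {\it Trans. Moscow Math. Soc.} {\bf38} (1980), 71--135.

\bibitem[N2]{nik2} \bysame, Integral symmetric bilinear forms and some of their applications, {\it Math. USSR Izv.} {\bf14} (1980), 103--167.

\bibitem[S]{sch} Schmid, W., Variation of Hodge structure: the singularities of the period mapping, {\it Invent. Math.} {\bf22} (1973), 211--319.

\end{thebibliography}
\end{document}
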